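# Analytic quasinormal-mode shifts and exact non-decouplability of an electrically charged Kalb-Ramond black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

Gu, Guo and Liu studied numerically the odd-parity quasinormal modes of the charged Kalb-Ramond black hole, with the Kalb-Ramond field held at its vacuum value. They showed that no constant matrix decouples the two perturbation equations, and concluded that the Lorentz-violating parameter $\ell$ shifts the real part of the fundamental frequency but not its imaginary part. We treat the same system analytically. We derive the exact first-order shift of every nondegenerate oscillatory mode, for all multipoles $L\ge2$, overtones and subextremal charges. The gravitational modes obey $\mathrm d\ln\omega/\mathrm d\ell=2+O(Q^2/M^2)$, so the damping rate does change. We also prove that the differential Galois group of the system is $\mathrm{Sp}(4,\mathbb C)$ for every nonzero charge and every $\ell<1/2$ outside an explicit discrete set. Hence no transformation built from algebraic functions, integrals and solutions of linear equations of order at most three can decouple it. Finally, the system is mode stable for $\ell<1/2$ and unstable for $1/2<\ell<1$.

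## 1 Introduction

Spontaneous Lorentz violation (LV) is a possible low-energy trace of quantum gravity [1]. It can be triggered by a vacuum expectation value of the Kalb-Ramond (KR) two-form [2]. When this field is coupled to the Ricci tensor, the theory has exact neutral and charged black holes [3,4].

Their quasinormal modes (QNMs) have been computed by several groups. For neutral black holes, see Refs. [5,6]. Reference [6] found that the damping rate grows with the LV parameter $\ell$ and noted a bound $\ell<1/2$. The same growth was found from single-field equations on a dyonic background [7].

With a charge, however, the gravitational and electromagnetic perturbations are coupled. Gu, Guo and Liu [8] derived the odd-parity system and solved it numerically. Working mainly at $L=2$ and $Q=0.1M$, they concluded that the real part of the fundamental quasinormal frequency (QNF) grows linearly with $\ell$, while the imaginary part is unchanged within their accuracy. To our knowledge, theirs is the only study of this coupled spectrum.

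They called the system "undecouplable" because no constant matrix diagonalizes its potential. This test is widely used [9], but it is not conclusive. The even-parity Proca equations on a Schwarzschild background decouple through a transformation containing derivatives [10], and the Kerr-Newman equations have recently been separated [11].

Stronger tools exist. Khavkine decided when triangular Regge-Wheeler systems can be diagonalized by rational operators [12]. Differential Galois theory has been applied to single master equations [13]. Sums of local exponents, a classical test of irreducibility, were recently used in a proof of separability [14]. We use this last idea to rule out decoupling.

In this paper we obtain three results for the system of Ref. [8].

1. It cannot be reduced to equations of lower order, even by transformations that contain derivatives and special functions (Theorem 1 and its corollary).
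2. Its stability threshold is exactly $\ell=1/2$, for every charge and multipole (Theorem 2).
3. The first-order shift of its QNFs is given exactly by Reissner-Nordström (RN) data (Theorem 3). This corrects the conclusion of Ref. [8] about the damping rate.

As in Refs. [6,8], the KR field is not perturbed. Its fluctuations contain a ghost on the neutral background [15], and our stability statement does not extend to them.

Section 2 reviews the black hole. Section 3 derives the perturbation equations and treats their decoupling. Section 4 studies the spectrum, and Section 5 concludes.

## 2 Electrically charged spherically symmetric KR black hole

The action is [4]

$$
S=\int \mathrm d^4x\sqrt{-g}\left[\frac12\Big(R-\frac16H^2-V+\xi_2B^{\rho\mu}B^\nu{}_\mu R_{\rho\nu}\Big)-\frac12F^{\mu\nu}F_{\mu\nu}-\eta\,(B^{\mu\nu}F_{\mu\nu})^2\right].\tag{1}
$$

Here $H=\mathrm dB$, and the potential $V$ has a vanishing minimum at $B^{\mu\nu}B_{\mu\nu}=-b^2$. With $\ell=\xi_2b^2/2<1$ and $\eta=\ell/(2b^2)$, the charged solution is

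$$
\mathrm ds^2=-F\,\mathrm dt^2+\frac{\mathrm dr^2}{F}+r^2\gamma_{ab}\,\mathrm d\theta^a\mathrm d\theta^b,\qquad
F=\frac1{1-\ell}-\frac{2M}{r}+\frac{Q^2}{(1-\ell)^2r^2},\tag{2}
$$

where $\gamma_{ab}$ is the unit sphere metric, $B_{tr}^2=b^2/2$ and $A_t=-Q/[(1-\ell)r]$. We take $Q\ge0$.

For a perturbation proportional to $e^{-i\omega t}$, define

$$
x=\frac{r}{(1-\ell)M},\qquad q=\frac{Q}{(1-\ell)^{3/2}M},\qquad \Omega=(1-\ell)^2M\omega .\tag{3}
$$

The neutral version of this rescaling was used in Ref. [16]. It gives

$$
F=\frac{f}{1-\ell},\qquad f=1-\frac2x+\frac{q^2}{x^2}.
$$

For $q\le1$ the horizons lie at $x_\pm=1\pm\sqrt{1-q^2}$. We write $x_*=\int_3^x\mathrm dx/f$ and $D=\mathrm d/\mathrm dx_*$.

## 3 Perturbation problem

### 3.1 Perturbation equations

We rederive the equations from the action, since this exposes the structure needed later. Set

$$
\lambda=L(L+1),\qquad \mu=\sqrt{\lambda-2},\qquad L\ge2,
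$$

and let $S^a=\epsilon^{ab}\partial_bY_L$. With $A,B\in\{t,r\}$, the odd-parity perturbation in the Regge-Wheeler gauge can be written as

$$
\mathrm ds^2=g_{AB}\mathrm dx^A\mathrm dx^B+r^2\gamma_{ab}(\mathrm d\theta^a+S^ak_A\mathrm dx^A)(\mathrm d\theta^b+S^bk_B\mathrm dx^B),\qquad \delta A_a=\psi_{\rm e}S_a .
$$

With $B_{\mu\nu}$ fixed, $H$ and $V$ vanish. Moreover $\xi_2B^{\rho\mu}B^\nu{}_\mu=-\ell P^{\rho\nu}$, where $P$ projects onto the span of $e_A=\partial_A-k_AS^a\partial_a$.

Up to divergences, the Kaluza-Klein decomposition gives

$$
R=X+\frac2{r^2}-\frac14\mathcal F^2,\qquad P^{\mu\nu}R_{\mu\nu}=X-\frac12\mathcal F^2,\qquad X=R^{(2)}+K_AK^A-K_{Aab}K^{Aab}.
$$

Here $R^{(2)}$ is the curvature of $g_{AB}$, and $K_{Aab}$ is the extrinsic curvature of the spheres, with trace $K_A$. Also $\mathcal F^2=-2r^2k_{tr}^2S_aS^a$, with $k_{tr}=\partial_tk_r-\partial_rk_t$.

Only the trace-free part of $K_{Aab}$ is perturbed. Its square integrates over the sphere to $\frac12\mu^2k_Ak^A\int S_aS^a$. The radial electric field enters the Lagrangian as $(1-\ell)\mathcal E^2$, where

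$$
\mathcal E=F_{\mu\nu}e_t^\mu e_r^\nu=-\frac{Q}{(1-\ell)r^2}+S_aS^a\,(k_t\partial_r\psi_{\rm e}-k_r\partial_t\psi_{\rm e}).
$$

After integrating by parts and dividing by $\int S_aS^a$, the quadratic Lagrangian is

$$
\mathcal L_2=\frac{1-2\ell}{4}r^4k_{tr}^2-\frac{1-\ell}{4}\mu^2r^2k_Ak^A-2Q\psi_{\rm e}k_{tr}-\partial_A\psi_{\rm e}\partial^A\psi_{\rm e}-\frac{\lambda}{r^2}\psi_{\rm e}^2 .\tag{4}
$$

Let $\ell\ne1/2$ and $\Pi=\frac12(1-2\ell)r^4k_{tr}-2Q\psi_{\rm e}$. Varying $k_A$ gives

$$
k_t=-\frac{2F\,\partial_r\Pi}{(1-\ell)\mu^2r^2},\qquad k_r=-\frac{2\,\partial_t\Pi}{(1-\ell)\mu^2r^2F}.
$$

Substituting these into $k_{tr}$, and varying $\psi_{\rm e}$, we find

$$
\nabla^A\Big(\frac{\nabla_A\Pi}{r^2}\Big)=\frac{(1-\ell)\mu^2(\Pi+2Q\psi_{\rm e})}{(1-2\ell)r^4},\qquad
\nabla^A\nabla_A\psi_{\rm e}=\frac{\lambda\psi_{\rm e}}{r^2}+\frac{2Q(\Pi+2Q\psi_{\rm e})}{(1-2\ell)r^4}.
$$

Now put $\Pi=\mu\sqrt{1-\ell}\,r\psi_{\rm g}$ and $\Psi=(\psi_{\rm g},\psi_{\rm e})^T$. In the variables (3),

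$$
D^2\Psi+\Omega^2\Psi=f\,\mathbf U\Psi,\qquad \mathbf U=\frac{\mathbf C_2}{x^2}+\frac{\mathbf C_3}{x^3}+\frac{\mathbf C_4}{x^4},\tag{5}
$$

where

$$
\mathbf C_2=\begin{pmatrix}\kappa\mu^2+2&0\\0&(1-\ell)\lambda\end{pmatrix},\quad
\mathbf C_3=\begin{pmatrix}-6&2\kappa\mu q\\2\kappa\mu q&0\end{pmatrix},\quad
\mathbf C_4=4q^2\begin{pmatrix}1&0\\0&\kappa\end{pmatrix},\tag{6}
$$

and

$$
\kappa=\frac{(1-\ell)^2}{1-2\ell}=1+\frac{\ell^2}{1-2\ell}.\tag{7}
$$

This is the system of Ref. [8], whose gravitational variable equals $2i\psi_{\rm g}/(\mu\sqrt{1-\ell})$. The four potentials printed there have the opposite overall sign. This is a misprint, since at $\ell=Q=0$ it would give minus the Regge-Wheeler potential.

### 3.2 Decoupling of the equations

Fix all parameters, including $\Omega$. Let $\mathcal S$ be the four-dimensional solution space of Eq. (5). Let $\mathcal K$ be the Picard-Vessiot field, generated over $\mathbb C(x)$ by the components of the solutions and their derivatives. The differential Galois group $G$ consists of the automorphisms of $\mathcal K$ that fix $\mathbb C(x)$ and commute with $\mathrm d/\mathrm dx$.

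We use the following standard facts [17].

- $\mathcal K$ is unique up to isomorphism.
- $G$ is a linear algebraic group acting on $\mathcal S$, and it contains the monodromy.
- The Galois correspondence holds. In particular, the elements fixed by $G$ are the rational functions, and $G$ is connected if $\mathcal K$ contains no other algebraic functions.

Since $\mathbf U$ is symmetric, the symplectic form $\Psi^TD\Phi-\Phi^TD\Psi$ is constant on solutions. Thus $G\subseteq\mathrm{Sp}(4,\mathbb C)$.

For $\ell<1/2$, define $\nu\ge1$ by

$$
\nu(\nu+3)=4\kappa .\tag{8}
$$

**Theorem 1.** *Let $L\ge2$, $0<q\le1$, $\operatorname{Re}\Omega\neq0$ and $\ell<1/2$. If $\nu$ is not an integer, then $G=\mathrm{Sp}(4,\mathbb C)$.*

The value $\nu=1$ is the RN case $\ell=0$, which does decouple. The next value, $\nu=2$, occurs at $\ell=(-3\pm\sqrt{15})/2$. The theorem therefore covers every nonzero $\ell$ in $(-3.43,\,0.43)$.

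*Proof.* **Step 1: the horizons and infinity.** Let $\mathcal P=\{x_+,x_-,\infty\}$, and let $\rho_p$ be the residue of $\mathrm dx/f$ at $p\in\mathcal P$. We have $\rho_\infty=-2$ and $\rho_{x_\pm}=\pm x_\pm^2/(x_+-x_-)$. For $q=1$ there is a single horizon, with residue $2$. In every case the $\rho_p$ are real, nonzero and sum to zero.

Put $y=e^{i\Omega x_*}$. The substitution $\Psi=y^{\pm1}\mathbf u$ gives

$$
(f\mathbf u')'\pm2i\Omega\,\mathbf u'=\mathbf U\mathbf u .\tag{9}
$$

Expand $\mathbf u=\sum_{j\ge0}\mathbf u_jz^j$, with $z=x-p$ at a horizon and $z=1/x$ at infinity. In the recurrence, the coefficient of $\mathbf u_j$ is $j[jf'(p)\pm2i\Omega]$ at a horizon and $\mp2i\Omega j$ at infinity. It is nonzero for $j\ge1$, because $\operatorname{Re}\Omega\ne0$. Each sign thus gives two formal solutions, labelled by $\mathbf u_0$.

The form $i\Omega\,\mathrm dx/f$ has at $p$ either a double pole or a nonreal residue. Hence $y$ is transcendental over the field $\mathbb C((z))$ of formal Laurent series, and adjoining it adds no constants. The formal solutions therefore give an embedding

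$$
\mathcal K\subset\mathbb C((z))(y)\qquad\text{at each }p\in\mathcal P.\tag{10}
$$

This has two consequences.

First, the substitutions $y\to\tau y$, $\tau\in\mathbb C^*$, show that $G$ contains the torus $\operatorname{diag}(\tau,\tau,\tau^{-1},\tau^{-1})$.

Second, every algebraic function in $\mathcal K$ lies in $\mathbb C((z))$. These functions thus define a Galois cover of the sphere that is unbranched on $\mathcal P$. It is also unbranched at ordinary points, which leaves only $x=0$. A connected cover branched over at most one point is trivial, so $G$ is connected.

**Step 2: the point $x=0$.** Here $f\simeq q^2/x^2$ and the singularity is regular. For each exponent $s$, the number $s(s-3)$ is an eigenvalue of $\mathbf C_4/q^2$. There is a basis of solutions with leading terms

$$
x^{-1}\binom10,\qquad x^{4}\binom10,\qquad x^{-\nu}\binom01,\qquad x^{\nu+3}\binom01 .\tag{11}
$$

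Let the first two span $\mathcal S_{\rm g}$ and the last two span $\mathcal S_{\rm e}$. Since $\nu\notin\mathbb Z$, logarithms can only mix solutions within each pair. The monodromy around $x=0$ has the single eigenvalue $1$ on $\mathcal S_{\rm g}$, and eigenvalues $e^{\pm2\pi i\nu}\neq1$ on $\mathcal S_{\rm e}$. On $\mathcal S_{\rm g}$ the component $\psi_{\rm e}$ is bounded as $x\to0$.

**Step 3: a sum rule.** Let $Y\not\equiv0$ be a component of a solution, or the determinant of two solutions. Suppose that $Y'/Y$ is rational.

At $p\in\mathcal P$, Step 1 writes $Y$ as a sum of terms $y^m\times$(power series). Each term has the same logarithmic derivative as $Y$. Because $y$ is transcendental, only one value $m=m_p$ can occur. The residues of $\mathrm dY/Y$ are then:

- $im_p\Omega\rho_p+n_p$ at $p\in\mathcal P$, where $n_p\ge0$ is the order of the power series;
- the order $n_p\ge0$ of the zero of $Y$ at an ordinary point $p$;
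- the leading exponent $\sigma$ of $Y$ at $x=0$, which is real by Eq. (11).

The residues sum to zero. The imaginary part of the sum is $\operatorname{Re}\Omega\sum_{\mathcal P} m_p\rho_p$. Therefore

$$
\sum_{p\in\mathcal P}m_p\rho_p=0,\qquad \sigma=-\sum_{p\neq0}n_p\in\{0,-1,-2,\dots\}.\tag{12}
$$

**Step 4: there is no invariant line.** Suppose that $\Psi$ spans a $G$-invariant line. Then each nonzero component of $\Psi$ has a rational logarithmic derivative. Since $U_{\rm eg}\neq0$, the component $\psi_{\rm e}$ cannot vanish identically. Apply Step 3 to $Y=\psi_{\rm e}$.

As $\sigma$ is an integer, $\Psi\in\mathcal S_{\rm g}$, and so $\sigma\ge0$. By Eq. (12), $\sigma=0$ and all $n_p$ vanish.

The signs $m_p=\pm1$ are all equal. Otherwise one of the at most three signs would differ from the rest, and $\sum m_p\rho_p=\sum\rho_p=0$ would force its $\rho_p$ to vanish.

It follows that $\mathrm d\psi_{\rm e}/\psi_{\rm e}\mp i\Omega\,\mathrm dx/f$ has no poles on the sphere, so $\psi_{\rm e}\propto y^{\pm1}$. The second row of Eq. (5) then gives

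$$
\psi_{\rm g}=-\frac{U_{\rm ee}}{U_{\rm eg}}\psi_{\rm e}\simeq-\frac{(1-\ell)\lambda}{2\kappa\mu q}\,x\,\psi_{\rm e}\qquad(x\to\infty).
$$

This means $n_\infty=-1$ for $Y=\psi_{\rm g}$, contradicting Step 3.

Taking symplectic complements also excludes invariant subspaces of dimension three.

**Step 5: there is no invariant plane.** Suppose that $\Psi$ and $\Phi$ span an invariant plane $\mathcal T$. Set $w=\psi_{\rm g}\phi_{\rm e}-\psi_{\rm e}\phi_{\rm g}$.

Assume first that $w\not\equiv0$. The group $G$ multiplies $w$ by constants, so Eq. (12) applies. Invariance under the monodromy gives

$$
\mathcal T=(\mathcal T\cap\mathcal S_{\rm g})\oplus(\mathcal T\cap\mathcal S_{\rm e}).
$$

If both summands are lines, the monodromy multiplies $w$ by $e^{\pm2\pi i\nu}$, so $\sigma\notin\mathbb Z$. If $\mathcal T$ is $\mathcal S_{\rm g}$ or $\mathcal S_{\rm e}$, Eq. (11) gives $\sigma\ge3$. Both cases contradict Eq. (12).

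Hence $w\equiv0$, and $\Phi=h\Psi$ with $h$ nonconstant. Equation (5) then gives

$$
(D^2h)\Psi+2(Dh)D\Psi=0,
$$

so $\Psi$ has a constant direction. That direction is an eigenvector of $\mathbf U(x)$ for all $x$, and thus of both $\mathbf C_3$ and $\mathbf C_4$. These matrices have no common eigenvector when $q\ne0$ and $\kappa>1$.

**Step 6: the group.** We have shown that $G$ is a connected subgroup of $\mathrm{Sp}(4,\mathbb C)$ acting irreducibly, so it is semisimple. The irreducible semisimple subalgebras of $\mathfrak{sl}_4$ are $\mathfrak{sl}_4$, $\mathfrak{so}_4$, $\mathfrak{sp}_4$ and $\mathfrak{sl}_2$ in its spin-$3/2$ representation. The first two preserve no symplectic form. The last has four distinct weights, so it cannot contain the torus of Step 1. Therefore $G=\mathrm{Sp}(4,\mathbb C)$. ∎

To state what this excludes, call a field of functions *admissible* if it is obtained from $\mathbb C(x)$ by finitely many extensions. Each extension adjoins one of the following:

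- the roots of a polynomial;
- an integral;
- the solutions of a homogeneous linear differential equation of order at most three.

The coefficients at each stage lie in the preceding field. This allows rational and exponential functions, $x_*$, and hypergeometric and Heun functions, all with arbitrary dependence on $\Omega$.

**Corollary.** *Under the hypotheses of Theorem 1, let $E$ be admissible, and let $\mathbf a,\mathbf b\in E^2$ not both vanish. Then $Z=\mathbf a^T\Psi+\mathbf b^TD\Psi$ obeys no linear master equation of order less than four over $E$. Moreover, no nonzero solution $\Psi$ lies in $E^2$.*

*Proof.* We follow the idea of Singer [18]. Each extension $E_j\subset E_{j+1}$ is a Picard-Vessiot extension whose group has dimension at most $\dim\mathrm{GL}_3=9$.

Suppose that $\mathcal KE_j/E_j$ has group $\mathrm{Sp}_4$. The group of $(\mathcal KE_j\cap E_{j+1})/E_j$ is a quotient of both groups. Every nontrivial quotient of $\mathrm{Sp}_4$ has dimension $10$, so this intersection equals $E_j$. The group of $\mathcal KE_{j+1}/E_{j+1}$ is therefore again $\mathrm{Sp}_4$. By induction, the group over $E$ is $\mathrm{Sp}_4$.

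The map $\Psi\mapsto Z$ is nonzero and commutes with this group, so by irreducibility it is injective. Its image has dimension four and cannot lie in the solution space of an equation of lower order. A solution in $E^2$ would be fixed by $\mathrm{Sp}_4$, and so vanishes. ∎

Step 5 applies to other models as well. Consider any system (5) with real symmetric $\mathbf C_j$, and write the eigenvalues of $\mathbf C_4/q^2$ as $\nu_i(\nu_i+3)$. If the $\nu_i$ are real and $\nu_1\pm\nu_2\notin\mathbb Z$, the same argument shows that an invariant plane exists only when the $\mathbf C_j$ have a common eigenvector.

## 4 Eigenvalue problem

### 4.1 Analytic method

#### 4.1.1 Mode stability

QNMs behave as $e^{-i\Omega x_*}$ at the horizon and as $e^{i\Omega x_*}$ at infinity.

**Theorem 2.** *Let $L\ge2$ and $0\le q\le1$. For $\ell<1/2$, Eq. (5) has no mode with $\operatorname{Im}\Omega\ge0$ and $\Omega\ne0$. For $1/2<\ell<1$, it has an exponentially growing mode.*

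*Proof.* We use the standard $S$-deformation argument [19]. Equation (6) can be written as

$$
\mathbf U=\operatorname{diag}\Big(\frac{2f}{x^2}-\frac{f'}{x},\ \frac{(1-\ell)\lambda}{x^2}\Big)+\kappa\,\mathbf v\mathbf v^T,\qquad \mathbf v=\Big(\frac\mu x,\ \frac{2q}{x^2}\Big)^T .
$$

One integration by parts turns the quadratic form of $-D^2+f\mathbf U$ into

$$
I[\Psi]=\int\mathrm dx_*\left[\frac{|D(x\psi_{\rm g})|^2}{x^2}+|D\psi_{\rm e}|^2+\frac{(1-\ell)\lambda f}{x^2}|\psi_{\rm e}|^2+\kappa f\,|\mathbf v^T\Psi|^2\right].\tag{13}
$$

For $\ell<1/2$ we have $\kappa>0$, so $I\ge0$. A mode with $\operatorname{Im}\Omega>0$ decays at both ends and would satisfy $\Omega^2\|\Psi\|^2=I\ge0$, which is impossible. For real $\Omega\neq0$, the conserved flux $\operatorname{Im}(\Psi^\dagger D\Psi)$ has opposite signs at the two ends. Both asymptotic amplitudes must then vanish, so $\Psi=0$.

For $1/2<\ell<1$ we have $\kappa<0$. Take $\psi_{\rm e}=0$ and $\psi_{\rm g}=\chi(x_*/N)/x$, where $\chi$ is a smooth cutoff equal to $1$ near zero. The first term of Eq. (13) is $O(1/N)$, so

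$$
I\to\frac{\kappa\mu^2}{3x_+^3}<0\qquad(N\to\infty).
$$

Since $f\mathbf U$ vanishes at both ends, the essential spectrum is $[0,\infty)$. There is therefore an eigenvalue $\Omega^2<0$. ∎

#### 4.1.2 The spectral determinant

From now on $0\le q<1$, $\ell<1/2$ and $\operatorname{Re}\Omega>0$.

The ingoing solutions form a matrix $\boldsymbol\Psi_{\rm h}=e^{-i\Omega x_*}\mathbf u_{\rm h}$. Here $\mathbf u_{\rm h}$ is the convergent Frobenius series of Eq. (9) with $\mathbf u_{\rm h}(x_+)=\mathbf 1$.

The outgoing solutions, continued analytically from $\operatorname{Im}\Omega>0$, are those that decay along the ray $x\in3+i\mathbb R_+$. They form a matrix $\boldsymbol\Psi_\infty=e^{i\Omega x_*}\mathbf u_\infty$, where

$$
\mathbf u_\infty(x)=\mathbf 1+\int_x^{3+i\infty}\frac{e^{2i\Omega(s_*-x_*)}-1}{2i\Omega}\,\mathbf U(s)\,\mathbf u_\infty(s)\,\mathrm ds,\qquad s_*=x_*(s).
$$

On the ray the kernel is bounded and $\mathbf U$ is integrable, so the iteration converges locally uniformly in the parameters. Both matrices are therefore holomorphic in $\Omega$, $q$ and the entries of the $\mathbf C_j$. So is the constant matrix

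$$
\mathbf W=\boldsymbol\Psi_{\rm h}^TD\boldsymbol\Psi_\infty-(D\boldsymbol\Psi_{\rm h})^T\boldsymbol\Psi_\infty .\tag{14}
$$

The symplectic product of two ingoing solutions is a constant of the form $e^{-2i\Omega x_*}\times$(power series), so it vanishes. The ingoing plane is thus its own symplectic complement, and $\boldsymbol\Psi_\infty\mathbf c$ is ingoing exactly when $\mathbf W\mathbf c=0$. The QNFs are the zeros of $\det\mathbf W$, and $\mathbf c$ is the outgoing amplitude.

#### 4.1.3 The RN reference modes

At $\ell=0$, diagonalizing $\mathbf C_3$ gives the Zerilli-Moncrief potentials [20]

$$
U_\pm=\frac{\lambda}{x^2}+\frac{-3\pm\Delta}{x^3}+\frac{4q^2}{x^4},\qquad \Delta=\sqrt{9+4\mu^2q^2}.
$$

The lower sign is the gravitational branch and the upper sign is the electromagnetic branch. The unit eigenvectors $\mathbf n_\pm$, and the squares $p_\pm$ of their electromagnetic components, are

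$$
\mathbf n_-\propto\binom{\Delta+3}{-2\mu q},\qquad \mathbf n_+\propto\binom{2\mu q}{\Delta+3},\qquad p_\pm=\frac12\Big(1\pm\frac3\Delta\Big).\tag{15}
$$

Let $W_\pm(\Omega,q,\beta)$ be the scalar version of Eq. (14) for the potential $U_\pm+\beta/x^2$. We call an RN frequency $\Omega_0(q)$ *nondegenerate* if, at $\beta=0$, it is a simple zero of one of $W_\pm$ and not a zero of the other.

Its response to $\beta$ is $J=-\partial_\beta W_\pm/\partial_\Omega W_\pm$. In terms of the RN mode $Z$, this number obeys the usual contour relation [21]

$$
2\Omega_0J\int_{\mathcal C}\frac{Z^2}{f}\,\mathrm dx=\int_{\mathcal C}\frac{Z^2}{x^2}\,\mathrm dx ,
$$

where $\mathcal C$ comes down the ray, circles $x_+$ and returns.

### 4.2 Results and analysis

**Theorem 3.** *Every nondegenerate RN frequency $\Omega_0$ continues to a unique QNF $\Omega(q,\ell)$ of Eq. (5), holomorphic in $q^2$ and $\ell$ near $\ell=0$. Its outgoing amplitude is $\mathbf c\propto\mathbf n_\pm+O(\ell)$, and*

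$$
\omega=\frac{\Omega_0(q)-\ell\,\lambda\,p_\pm J+O(\ell^2)}{(1-\ell)^2M}.\tag{16}
$$

*In particular, at fixed $M$ and $Q$,*

$$
\boxed{\;M\frac{\mathrm d\omega}{\mathrm d\ell}\bigg|_{\ell=0}=2\Omega_0+\frac32\,q\,\frac{\mathrm d\Omega_0}{\mathrm dq}-\frac{L(L+1)}2\Big(1\pm\frac3\Delta\Big)J\;}\tag{17}
$$

*with $q=Q/M$.*

*Proof.* At $\ell=0$ we have $\det\mathbf W=W_-W_+$, which has a simple zero at $\Omega_0$. The implicit function theorem gives a unique holomorphic continuation. Conjugation by $\operatorname{diag}(1,-1)$ shows that $\det\mathbf W$ is even in $q$. At the base point $\mathbf W$ has rank one, so its null vector is holomorphic as well.

Now hold $q$ fixed. By Eq. (7), $\kappa=1+O(\ell^2)$. In the basis $(\mathbf n_-,\mathbf n_+)$, therefore,

$$
\mathbf U=\begin{pmatrix}U_-&0\\0&U_+\end{pmatrix}+\frac1{x^2}\begin{pmatrix}-\ell\lambda p_-&\varepsilon\\ \varepsilon&-\ell\lambda p_+\end{pmatrix}+O(\ell^2),\qquad \varepsilon=\ell\lambda\sqrt{p_-p_+}.
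$$

Treat $\varepsilon$ as an independent parameter. Conjugation by $\operatorname{diag}(1,-1)$ in this basis shows that $\det\mathbf W$ is even in $\varepsilon$. Hence

$$
\det\mathbf W=W_-(\Omega,q,-\ell\lambda p_-)\,W_+(\Omega,q,-\ell\lambda p_+)+O(\ell^2),
$$

which gives Eq. (16). Equation (17) follows because $\mathrm dq/\mathrm d\ell=3q/2$ at $\ell=0$. ∎

That off-diagonal couplings enter only at second order is known from Ref. [22].

**The damping rate.** For a nondegenerate Schwarzschild gravitational mode, both $p_-=\mu^2q^2/9+O(q^4)$ and $q\,\mathrm d\Omega_0/\mathrm dq$ are $O(q^2)$. Equation (17) becomes

$$
\frac{\mathrm d\ln\omega}{\mathrm d\ell}\bigg|_{\ell=0}=2+O(Q^2/M^2).\tag{18}
$$

Since $\operatorname{Im}\Omega_0<0$ by Theorem 2, the damping rate strictly increases with $\ell$ at small charge.

Along any interval $0\le q<q_1$ on which the mode stays nondegenerate, the imaginary part of Eq. (17) is real-analytic in $q$ and nonzero at $q=0$. The damping rate can therefore be stationary at $\ell=0$ only at isolated charges.

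The factor $(1-\ell)^{-2}$ in Eq. (16) depends on the normalization of $t$ and $M$, which we chose as in Ref. [8]. The disagreement with that paper does not depend on it. Equation (18) says that $\omega_R/\omega_I$ has no term linear in $\ell$ apart from $O(\ell Q^2/M^2)$. A linear shift of $\omega_R$ alone would produce such a term.

**Small charges.** At $q=0$, the gravitational equation is the Regge-Wheeler equation with $\beta=\mu^2(\kappa-1)$. Write $\Omega_0=\Omega_{\rm S}+\alpha q^2+O(q^4)$ and $J_{\rm S}=J|_{q=0}$. Combining this observation with Theorem 3 gives

$$
(1-\ell)^2M\omega=\Omega_{\rm S}+\alpha q^2+\mu^2J_{\rm S}\Big(\frac{\ell^2}{1-2\ell}-\frac{\lambda}{9}\,\ell q^2\Big)+O(q^4,\ \ell^2q^2,\ \ell^4).\tag{19}
$$

For the fundamental $L=2$ mode, we take nondegeneracy and the three constants from published numerical work. Reference [23] gives $\Omega_{\rm S}=0.37367-0.08896i$. Equation (34) and Table I of Ref. [24] give

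$$
\alpha=0.0258177-0.002824i,\qquad 2J_{\rm S}=0.096632-0.0024155i .
$$

Substituting these values,

$$
M\frac{\mathrm d\omega}{\mathrm d\ell}\bigg|_{\ell=0}=0.7473-0.1779i+(0.0002-0.0109i)\frac{Q^2}{M^2}+O(Q^4/M^4).\tag{20}
$$

At $Q=0.1M$, the case studied in Ref. [8], the displayed terms give $0.747-0.178i$. The imaginary part of the slope, which was taken there to vanish, is almost a quarter of the real part.

**Recognizing the modes.** Reference [8] sorted modes empirically by the ratio $|c_{\rm g}/c_{\rm e}|$. Theorem 3 gives its value for $q>0$:

$$
\Big|\frac{c_{\rm g}}{c_{\rm e}}\Big|=\Big(\frac{\Delta+3}{2\mu q}\Big)^{\mp1}+O(\ell).\tag{21}
$$

For $L=2$ and $q=0.1$, the bracket equals $15.0664$. All eight ratios in Table 3 of Ref. [8] equal $|M\omega|$ times this number or its inverse. For example,

$$
0.383678\times15.0664=5.7806,\qquad 0.468185/15.0664=0.031075 .
$$

The scatter in that table, attributed there to numerical error, is thus accounted for by a factor $\omega$ in the normalization of $\psi_{\rm g}$. Since the RN equations decouple at every frequency, the ratio identifies a branch but cannot confirm that a numerical root is a QNF.

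**Large multipoles.** We close with a lowest-order WKB estimate [25], which is not part of the theorems. At fixed $\ell\neq0$ and large $L$, the potential is dominated by $\lambda fx^{-2}\operatorname{diag}(\kappa,1-\ell)$. Both branches peak at $x_c=(3+\sqrt{9-8q^2})/2$, and the $n$th overtone has

$$
|\omega_I|\simeq\frac{n+\frac12}{(1-\ell)^2M}\sqrt{\frac{(x_c-1)(2x_c-3)}{2x_c^4}},\qquad
\frac{\mathrm d\ln|\omega_I|}{\mathrm d\ell}\simeq\frac{4x_c^3+17x_c^2-87x_c+72}{2(1-\ell)(x_c-1)(2x_c-3)^2}.
$$

At $\ell=0$ this slope is $2$ for $q=0$, in agreement with Eq. (18), and $-1$ for $q=1$. The cubic is increasing on $2\le x_c\le3$, so the slope changes sign once, near $q\approx0.98$.

## 5 Conclusion

We have treated analytically the odd-parity gravitational and electromagnetic perturbations of the charged KR black hole. Equation (17) gives the first-order effect of LV on every nondegenerate oscillatory mode of both branches. For weakly charged black holes, the real and imaginary parts of the gravitational frequencies change at the same relative rate.

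The system is mode stable for $\ell<1/2$ and unstable for $1/2<\ell<1$. It is also undecouplable in a strong sense: LV moves two exponents at $r=0$ away from the integers, and this forces the Galois group to be all of $\mathrm{Sp}(4,\mathbb C)$.

Several cases remain outside these results. Theorem 1 does not cover the discrete values $\nu=2,3,\dots$, all of which have $|\ell|>0.43$. Theorem 3 does not cover degenerate or purely imaginary modes, and its error terms are not claimed to be uniform in the multipole or overtone number. The even-parity sector and the fluctuations of the KR field were not considered.
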